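# Finite rank in infinite measure: non-squashability without balance, and the failure of weak rational ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko proved that ergodic infinite measure preserving transformations of *balanced* finite rank are subsequence weakly rationally ergodic, and hence non-squashable. We determine what happens without balance. Every ergodic action of finite funny rank of a countable Abelian group is non-squashable. Every ergodic transformation of finite rank satisfies a truncated form of weak rational ergodicity. The truncation cannot be removed: we construct a rank-two transformation and a funny rank-one transformation that are not weakly rationally ergodic along any sequence of finite sets. This answers two of Danilenko's questions.

## 1. Introduction

### Definitions

Let $T$ be a measure preserving action of a countable Abelian group $G$ on a standard, nonatomic, $\sigma$-finite space $(X,\mu)$.

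A *tower* consists of a base $B$ of finite positive measure and a finite shape $F\subset G$ such that the *levels* $T_gB$, $g\in F$, are disjoint. We call $g$ the *position* of the level $T_gB$. The sets $\{T_gx:g\in F\}$, $x\in B$, are the *fibres*. A *castle* is a finite family of disjoint towers.

The action has *funny rank at most $k$* if there is a sequence of castles with $k$ towers each such that every set of finite measure is approximated, as $n\to\infty$, by unions of levels of the $n$-th castle. As in [D], we take the measures of the levels to tend to $0$. We write $W_n^i$ for the union of the levels of the $i$-th tower of the $n$-th castle. If $G=\mathbb Z$ and all shapes are intervals, $T$ has *rank at most $k$*.

Finite rank is *balanced* [D, Definition 5.2] if the castles can be chosen so that they refine, the $k$ bases have uniformly comparable measures, and some set $Y$ of measure $1$ is a union of levels of every castle, with $\mu(Y\cap W_n^i)\to\delta_i>0$ for each $i$.

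An ergodic action is *non-squashable* if every invertible nonsingular transformation commuting with it preserves the measure.

A *weight* is a finitely supported function $w:\mathbb Z\to[0,\infty)$. We call an ergodic transformation *weakly rationally ergodic (WRE) along weights $w_j$* if, for some $Y$ with $0<\mu(Y)<\infty$,
$$
\sum_g w_j(g)\,\mu(A\cap T^gB)\longrightarrow\mu(A)\mu(B)\qquad\text{for all measurable }A,B\subset Y. \tag{1}
$$
If the $w_j$ are multiples of indicators of intervals $[0,h_j)$, this is Aaronson's *subsequence WRE* [A1, A4]. If they are multiples of indicators of Følner sets, it is [D, Definition 2.1].

### Known results

Aaronson [A1] showed that WRE implies non-squashability. Bozgan, Sanchez, Silva, Stevens and Wang [B] proved that rank-one transformations are subsequence boundedly rationally ergodic, hence subsequence WRE and non-squashable.

Danilenko [D, Theorem 5.5] proved subsequence WRE and non-squashability for balanced finite rank. He also proved WRE and non-squashability for two special classes of funny rank-one Abelian actions [D, Corollary 2.7, Theorem 2.8]. These are the most general results under rank hypotheses that I know of.

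He asked whether all funny rank-one Abelian actions are WRE, especially for $G=\mathbb Z$ [D, §7, Problem 2]. He also asked whether unbalanced finite rank transformations exist and, if so, whether they are subsequence WRE [D, §7, Problem 9].

### New results

An *$(a,b)$-joining*, where $0<a,b<\infty$, is a measure on $X\times X$ that is invariant under every $T_g\times T_g$ and has marginals $a\mu$ and $b\mu$. Factor maps are equivariant measure preserving maps between standard $\sigma$-finite spaces.

**Theorem A.** *Let $T$ be an action of finite funny rank of a countable Abelian group. If $T$ has an $(a,b)$-joining, then $a=b$. Consequently, every ergodic factor of every extension of $T$ is non-squashable. In particular, $T$ is non-squashable if it is ergodic.*

So non-squashability needs neither balance, nor interval shapes, nor $G=\mathbb Z$.

Write $S_hf=\sum_{j=1}^hf\circ T^j$.

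**Theorem B.** *Let $T$ be an ergodic infinite measure preserving transformation of rank at most $k$, and let $\mu(Y)=1$. There are $h_n,N_n\to\infty$ and a $[0,\infty]$-valued random variable $Z$, with $\mathbb P(\frac14\le Z\le4)\ge\frac1{2k}$, such that the following hold.*

1. *For every nonzero $f\in L^1_+$, $S_{h_n}f/N_n$ converges in distribution to $Z\int f\,d\mu$ under every probability absolutely continuous with respect to $\mu$.*
2. *Let $4<C<\infty$ and $\mathbb P(Z=C)=0$. Put $E_n=\{S_{h_n}1_Y\le CN_n\}$ and $a_n=N_n\mathbb E[Z;Z\le C]$. Then*
$$
\frac1{a_n}\sum_{j=1}^{h_n}\mu(A\cap E_n\cap T^{-j}B)\longrightarrow\mu(A)\mu(B)\qquad\text{for all }A,B\subset Y. \tag{2}
$$

In the balanced case, the same proof applied to the shortest tower gives (2) with $E_n=X$. This recovers [D, Theorem 5.5]. In general $E_n$ cannot be dropped.

**Theorem C.** *There are conservative ergodic infinite measure preserving transformations*

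1. *of rank two, and*
2. *of funny rank one,*

*that are not WRE along any sequence of weights. In particular, they are not subsequence WRE, nor WRE along any Følner sequence.*

By [D, Theorem 5.5], the first example is not balanced for any choice of castles. So Theorem C answers Problems 9 and 2. It also shows that "rank" cannot be replaced by "funny rank" in [D, Theorem 5.5]. Both examples are non-squashable by Theorem A.

## 2. Proof of Theorem A

Joinings with unequal marginals are a form of Aaronson's similarity [A2]. We control them by reflecting the towers. This use of commutativity is in the spirit of the theorem that $T\times T^{-1}$ is conservative for funny rank-one Abelian actions [D2].

**Lemma 1.** *If $\eta$ is an $(a,b)$-joining and $A,A'$ have finite measure, then*
$$
\limsup_{n\to\infty}\sum_{i=1}^k\eta\big((A\cap W_n^i)\times(A'\cap W_n^i)\big)\le b\,\mu(A).
$$

The trivial bound would be $a\mu(A)$.

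*Proof.* Choose unions of levels $A_n,A_n'$ approximating $A,A'$. Substituting them changes the sum by at most $a\mu(A\triangle A_n)+b\mu(A'\triangle A_n')$, which tends to $0$.

Fix a tower with base $B$ and shape $F$. Let $C,D\subset F$ be the positions of its levels in $A_n$ and $A_n'$ respectively. The sets $T_{-d}B$, $d\in F$, are disjoint, because $T_{d+d'}$ maps $T_{-d}B\cap T_{-d'}B$ onto $T_{d'}B\cap T_dB$. Invariance of $\eta$ under $T_{-c-d}\times T_{-c-d}$ gives
$$
\sum_{c\in C,\,d\in D}\eta(T_cB\times T_dB)=\sum_{c\in C,\,d\in D}\eta(T_{-d}B\times T_{-c}B)\le\sum_{c\in C}\eta(X\times T_{-c}B)=b|C|\mu(B).
$$
Summing over the towers gives the bound $b\mu(A_n)$. ∎

*Proof of Theorem A.* Suppose $\eta$ is an $(a,b)$-joining with $a\ne b$. After swapping coordinates and rescaling, we may assume $a=1$ and $b<1$.

Disintegrate $\eta=\int\delta_x\times P(x,\cdot)\,d\mu(x)$. The Markov kernel $P$ is equivariant almost everywhere, and $\mu P=b\mu$. Let $\mathbf m$ be the $\sigma$-finite law of the Markov chain $(x_0,x_1,\dots)$ with initial measure $\mu$ and kernel $P$. For $i<j$, the law of $(x_i,x_j)$ is a $(b^i,b^j)$-joining.

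Fix $A_0$ with $0<\mu(A_0)<\infty$, and fix $\varepsilon>0$. Put $j_0=0$. For $l=1,\dots,k$ in turn, first choose $j_l>j_{l-1}$ such that
$$
b^{j_l}\mu(A_i)<\varepsilon\qquad\text{for all }i<l.
$$
Then choose $A_l$ of finite measure with $\mathbf m\{x_0\in A_0,\ x_{j_l}\notin A_l\}<\varepsilon$.

The measure of the event that $x_{j_l}$ lies in $A_l$ but outside the $n$-th castle tends to $0$ as $n\to\infty$. If all $k+1$ points $x_{j_l}$ lie in the castle, two of them lie in the same tower. Applying Lemma 1 to each pair $(x_{j_i},x_{j_l})$ with $i<l$, we obtain
$$
\mu(A_0)\le k\varepsilon+\tbinom{k+1}2\varepsilon .
$$
This is false for small $\varepsilon$. Hence $a=b$.

Now let $(X',\mu')$ be an extension of $X$, with factor map $\pi$, and let $(\Omega,\nu)$ be an ergodic factor of $X'$. Let $Q$ be invertible and nonsingular on $\Omega$ and commute with the action. By ergodicity, $Q_*\nu=c\nu$ for a constant $c\in(0,\infty)$. Disintegrate $\mu'=\int\mu'_\omega\,d\nu(\omega)$. Then
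$$
\int\pi_*\mu'_\omega\times\pi_*\mu'_{Q\omega}\,d\nu(\omega)
$$
is a $(1,c)$-joining of $T$, so $c=1$. ∎

**Remark.** Theorem A fails for metabelian groups. Give $\mathbb R\rtimes\mathbb Z$ the product $(x,k)(y,l)=(x+2^ky,k+l)$ and the left Haar measure $2^{-k}dx$. The dense subgroup $\mathbb Z[\frac12]\rtimes\mathbb Z$ acts freely and ergodically by left translations. The translates of $[0,2^{-n})\times\{0\}$ include all the sets $[j2^{k-n},(j+1)2^{k-n})\times\{k\}$, so the action has funny rank one. It commutes with $(x,k)\mapsto(x,k+1)$, which halves the measure.

## 3. Proof of Theorem B

Being invertible and ergodic on a nonatomic space, $T$ is conservative.

Approximate $Y$ by unions of levels $Y_n$. In the $n$-th castle choose a tower that meets $Y_n$ in measure at least $\delta-o(1)$, where $\delta=1/k$. Let $B_*$ be its base, $h=h_n$ its height, and $N=N_n$ the number of its levels in $Y_n$. Then $N\mu(B_*)\ge\delta-o(1)$, so $h\ge N\to\infty$.

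Call a fibre *good* if its number of points in $Y$ differs from $N$ by at most $N/4$. By Markov's inequality, the base points of the other fibres have measure at most $4\mu(Y\triangle Y_n)/N=o(1/N)$.

Let $T_Y$ be the induced transformation, and let $\varphi_m$ be the time of the $m$-th return to $Y$. Put $m=\lfloor N/4\rfloor$ and
$$
D=\{x\in Y:\varphi_m(x)\le h\},\qquad D'=\{x\in Y:\varphi_{4N}(T_Y^{-2N}x)\le h\}\subset D .
$$
Let $x$ be one of the first $\lceil N/2\rceil$ points of $Y$ in a good fibre. Its next $m$ returns stay in the fibre, so $x\in D$. The point $T_Y^{-2N}x$ precedes the fibre and $T_Y^{2N}x$ follows it, so $x\notin D'$. Since $T_Y$ preserves measure,
$$
\mu\{x\in Y:m\le S_h1_Y(x)<4N\}=\mu(D)-\mu(D')\ge\delta/2-o(1). \tag{3}
$$

We now use Aaronson's compactness argument [A3, §3.6]. Pass to a subsequence along which the law of $\xi_n=S_{h_n}1_Y/N_n$ on $Y$ converges to that of some $Z$ on $[0,\infty]$. By (3), $\mathbb P(\frac14\le Z\le4)\ge\delta/2$.

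Let $\psi\in C[0,\infty]$. Since $|\xi_n\circ T-\xi_n|\le1/N_n$, every weak-$*$ limit point of $\psi(\xi_n)$ in $L^\infty(\mu)$ is invariant, hence constant. Integrating over $Y$ identifies the constant as $\mathbb E\psi(Z)$. This proves part 1 for $f=1_Y$. Hopf's ratio ergodic theorem gives it for all $f$.

For $A,B\subset Y$, the sum in (2) divided by $N_n$ equals
$$
\int_A\xi_n1_{\{\xi_n\le C\}}\,\frac{S_{h_n}1_B}{S_{h_n}1_Y}\,d\mu ,
$$
with $0/0=0$. The ratio is at most $1$ and tends to $\mu(B)$ almost everywhere. So the integral tends to $\mu(A)\mu(B)\mathbb E[Z;Z\le C]$, which proves part 2. ∎

In the balanced case, take $Y$ from the definition of balance and use the shortest tower, with $\delta=\min_i\delta_i$. Every fibre then contains $O(N_n)$ points of $Y$, and an orbit segment of length $h_n$ meets at most two fibres. Thus $\xi_n$ is uniformly bounded, and $E_n=X$ for large $C$.

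## 4. Tools for Theorem C

Both examples contain random clusters in which a density proportional to $4^m$ occurs with probability about $2^{-m}$. We show that keeping weighted return sums bounded forces us to discard a set of measure comparable to the returns we keep. Only a finite measure can be discarded over all stages, and this contradicts (1). Mixtures of blocks with different return rates also appear in [AW], where they produce prescribed distributional limits without a bound on the rank.

### 4.1. A criterion

In this section $T$ is ergodic and is given by a refining sequence of castles, called *stages*, whose levels generate the $\sigma$-algebra. Each stage-$(n+1)$ tower consists of copies of stage-$n$ towers and of spacers. The shapes need not be intervals.

The union $X_0$ of the stage-$0$ levels has measure $1$. Levels contained in $X_0$ are called *marked*. Write $x\sim_ny$ if $x$ and $y$ lie in the same stage-$n$ fibre. We assume that for almost every $x$ and every $g$, we have $x\sim_nT^gx$ for all large $n$.

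Given an even weight $w$, the *mass* of a set $E\subset X_0\times X_0$ is
$$
\int_{X_0}\ \sum_{g:\,(x,T^gx)\in E}w(g)\,d\mu(x).
$$
It is unchanged when the two coordinates are swapped.

An *admissible system* consists of an even weight $w$ and a decreasing sequence $(Y_n)_{n\ge n_0}$, where $Y_n$ is a union of marked stage-$n$ levels, such that $\gamma:=\mu(\bigcap_n Y_n)>0$ and
$$
\sum_{g:\ T^gx\in Y_n,\ T^gx\sim_nx}w(g)\le1\qquad(x\in Y_n,\ n\ge n_0). \tag{4}
$$
Put $d_n=\mu(Y_{n-1}\setminus Y_n)$. Let $e_n$ be the mass of the pairs $(x,y)\in Y_n^2$ with $x\sim_ny$ and $x\not\sim_{n-1}y$. We write $\lesssim$ for inequality up to an absolute constant.

**Lemma 2.** *Suppose every admissible system satisfies*
$$
e_n\lesssim\gamma^{-1}(d_{n-1}+d_n+d_{n+1}+2^{-n})\qquad(n\ge n_0+2). \tag{5}
$$
*Then $T$ is not WRE along any sequence of weights.*

*Proof.* Suppose (1) holds. It passes to translates and subsets of $Y$, so we may assume $Y\subset X_0$. We may symmetrize the $w_j$, and set $w_j(g)=0$ whenever $\mu(Y\cap T^gY)=0$.

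For any other $g$, take $A\subset Y\cap T^gY$ of small positive measure and $B=T^{-g}A$. Then (1) gives $\limsup_jw_j(g)\le\mu(A)$. Hence $w_j\to0$ pointwise.

By (1), the nonnegative functions $f_j=\sum_gw_j(g)1_Y\circ T^g$ converge weakly in $L^1(Y)$ to the constant $\mu(Y)$. By Mazur's lemma, we can replace each $w_j$ by a finite convex combination of $w_j,w_{j+1},\dots$ and obtain norm convergence. This preserves (1) and the pointwise convergence to $0$. Along a subsequence, $f_j$ converges almost everywhere on $Y$. So there are $Y'\subset Y$ of positive measure and $K<\infty$ such that $f_j\le K$ on $Y'$ for all $j$.

Let $Y_n$ be the set of $x\in X_0$ such that, for every $l\in[n_0,n]$, the stage-$l$ level of $x$ has at least $3/4$ of its measure in $Y'$. By martingale convergence, $Y^*=\bigcap_nY_n$ is contained in $Y'$ modulo null sets, and has measure $\gamma>0$ if $n_0$ is large.

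If $L$ and $T^gL$ are levels of one stage-$n$ tower, both in $Y_n$, then $\mu(L\cap Y'\cap T^{-g}Y')\ge\mu(L)/2$. Integrating $f_j\le K$ over $L\cap Y'$ therefore shows that $w_j/(2K)$ satisfies (4). The sets $Y_n$ do not depend on $j$.

For the weights $w_j/(2K)$, the mass of $Y^*\times Y^*$ tends to $\gamma^2/(2K)$, by (1). For fixed $M$, the pairs with $x\sim_My$ involve only finitely many displacements $g$, so their mass tends to $0$. The remaining pairs have mass at most $\sum_{n>M}e_n$. By (5), for every $M>n_0$,
$$
\frac{\gamma^2}{2K}\lesssim\gamma^{-1}\sum_{n>M}(d_{n-1}+d_n+d_{n+1}+2^{-n}).
$$
Since $\sum d_n\le1$, the right side tends to $0$ as $M\to\infty$. This is a contradiction. ∎

### 4.2. Clusters

Let $n\ge0$, $N\ge2$ and $q=4^nN$. Fix $q$ disjoint subsets of $\mathbb Z$, called *cells*, each of the same finite size $\ell$. For $0\le m\le n$, a set of *type $m$* is obtained by choosing $4^mN$ cells and one point in each.

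An *$n$-list* is a finite sequence $(R_t)$ of such sets with two properties:

- all sets of a given type occur equally often;
- the sets of type $m$ contribute the proportion $\pi_m=2^{-m}/\sum_{i=0}^n2^{-i}$ of $\sum_t|R_t|$.

Such lists exist, by clearing denominators. Repeating an $n$-list gives an $n$-list.

Put $\rho_n=4^{-n}/\ell$. Call an integer $s$ *popular* if, for at least one third of the points $r$ of the cells, $r+s$ lies in a cell different from that of $r$.

Suppose that for each $n$ we have a stage-$n$ tower $\mathcal T_n$, an $n$-list $(R_t)$ and integers $p_t$, such that one stage-$(n+1)$ tower contains distinct copies of $\mathcal T_n$ at the positions $p_t+r$, $r\in R_t$. The copies with a given $t$ form a *cluster*. Let $\lambda_n$ be the measure of the part of one level of $\mathcal T_n$ that lies in the clusters.

A pair $x\sim_{n+1}y$ is *internal* if its points lie in different copies of $\mathcal T_n$ in the same cluster. Fix an admissible system, and let $i_{n+1}$ be the mass of the internal pairs in $Y_{n+1}^2$.

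**Lemma 3.** *For $n\ge n_0$, we have $i_{n+1}\le8d_{n+1}+2^{1-n}$.*

*Proof.* Let $U$ be the set of positions in $\mathcal T_n$ of levels contained in $Y_n$. Let $V_t\subset U\times R_t$ consist of those $(u,r)$ for which the level at position $p_t+r+u$ lies in $Y_{n+1}$. For finite $V\subset U\times\mathbb Z$, put
$$
I(V)=\sum_{(u,r),(u',r')\in V,\ r\ne r'}w(u'+r'-u-r).
$$
Let $f_m$ and $\delta_m$ be the averages, over indices $t$ of type $m$, of $I(V_t)/|R_t|$ and $|(U\times R_t)\setminus V_t|/|R_t|$ respectively. Then
$$
i_{n+1}=\lambda_n\sum_m\pi_mf_m,\qquad\lambda_n\sum_m\pi_m\delta_m\le d_{n+1},\qquad\lambda_n|U|\le1 .
$$

Let $m<n$. Choose an index $t'$ of type $m+1$ uniformly. Next choose a uniformly random subset of $R_{t'}$ of one quarter its size. Finally choose $t$ uniformly among the indices for which $R_t$ is this subset. By symmetry, $t$ is uniform among indices of type $m$.

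Applying (4) within $V_t$ gives
$$
I(V_t)\le I\big(V_{t'}\cap(U\times R_t)\big)+2\,|(U\times R_t)\setminus V_{t'}|.
$$
Given $t'$, each point of $R_{t'}$ belongs to $R_t$ with probability $1/4$, and two distinct points both do with probability at most $1/16$. Taking expectations and dividing by $|R_t|$ gives
$$
f_m\le\tfrac14f_{m+1}+2\delta_{m+1}.
$$
Also $f_n\le|U|$, by (4). Since $\pi_m=2\pi_{m+1}$ and $\pi_n\le2^{-n}$,
$$
\sum_m\pi_mf_m\le\tfrac12\sum_m\pi_mf_m+4\sum_m\pi_m\delta_m+2^{-n}|U|.
$$
Rearrange and multiply by $\lambda_n$. ∎

The next lemma lets us bound other pairs by reproducing their displacements inside clusters.

**Lemma 4.** *Let $n>n_0$, and let $U$ be the set of positions in $\mathcal T_n$ of levels contained in $Y_{n-1}$. Suppose $z:U\times U\times\mathbb Z\to[0,\infty)$ satisfies:*

- *(a) $z(u,u',s)=z(u',u,-s)\le w(u'-u+s)$, and $z(u,u',s)=0$ unless $s$ is popular;*
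- *(b) $\sum_{u'}z(u,u',s)\le2$ for all $u,s$;*
- *(c) $\rho_n\sum_{u',s}z(u,u',s)\le1$ for all $u$.*

*Then*
$$
\lambda_n\rho_n\sum_{u,u',s}z(u,u',s)\lesssim d_n+d_{n+1}+2^{-n}.
$$

*Proof.* Let $\Lambda\subset Y_{n-1}$ be the union of the levels at positions $p_t+r+u$, where $t$ has type $0$, $r\in R_t$ and $u\in U$. On such a level define
$$
\Phi=\sum_{r'\in R_t}\sum_{u'\in U}z(u,u',r'-r).
$$

Fix $u$ and choose $(t,r)$ uniformly. Then $r$ is uniform on the union of the cells. Given $r$, the set $R_t$ is uniform among the sets of type $0$ containing $r$. It contains no other point of the cell of $r$. It contains any given point of another cell with probability
$$
\theta=\frac{N-1}{(q-1)\ell}\in[\rho_n/2,\rho_n],
$$
and any two such points with probability at most $\theta^2$.

Since $0$ is not popular, (c) gives $\mathbb E(\Phi\mid r)\le1$. Then (b) gives
$$
\mathbb E(\Phi^2\mid r)\le2\,\mathbb E(\Phi\mid r)+\mathbb E(\Phi\mid r)^2\le3\,\mathbb E(\Phi\mid r).
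$$
By popularity, $\mathbb E\Phi\ge\frac{\rho_n}6\sum_{u',s}z(u,u',s)$. The levels of $\Lambda$ with a given $u$ have total measure $\pi_0\lambda_n\ge\lambda_n/2$. So $\Xi=\int_\Lambda\Phi\,d\mu$ satisfies
$$
\Xi\ge\frac{\lambda_n\rho_n}{12}\sum_{u,u',s}z(u,u',s),\qquad\int_\Lambda\Phi^2\,d\mu\le3\,\Xi .
$$

The number $\Xi$ is the total $z$-weight of a symmetric family of internal pairs. By (a), the pairs in $Y_{n+1}^2$ contribute at most $i_{n+1}$. By symmetry and Cauchy–Schwarz, the others contribute at most
$$
2\int_{\Lambda\setminus Y_{n+1}}\Phi\,d\mu\le2\sqrt{3\,\Xi\,(d_n+d_{n+1})}\le\tfrac12\Xi+6(d_n+d_{n+1}).
$$
Thus $\Xi\le2i_{n+1}+12(d_n+d_{n+1})$, and Lemma 3 finishes the proof. ∎

## 5. The rank-two example

### Spreading blocks

A *block* is a finite stack of spacers and copies of towers from the preceding stage. Suppose we are given a finite list of blocks, an integer $P\ge1$, and an integer $H$ at least as large as all their heights.

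To *spread* the list, repeat it $P$ times and number the resulting blocks $t=0,1,\dots$. Start block $t$ at position $4H2^t$. Fill the unused positions, beginning at $0$, with spacers, and add one spacer on top.

If positions $u$ and $u+g$ lie in distinct blocks $t$ and $t'$, then $|g-4H(2^{t'}-2^t)|<H$. Hence $|g|>3H$, and $g$ determines $(t,t')$. Each block contains at most the proportion $1/P$ of the marked levels. Therefore:

> **(S)** For each $g$, at most the proportion $1/P$ of the marked positions $u$ are such that $u$ and $u+g$ lie in distinct blocks.

### Construction

Stage $n$ has two towers $\mathcal A_n$ and $\mathcal B_n$, with $\alpha_n$ and $\beta_n$ marked levels. Their levels are intervals of lengths $1/(2\alpha_n)$ and $1/(2\beta_n)$ respectively. At stage $0$, each tower is a single level.

Let $h_n$ be the height of $\mathcal B_n$, and put $P_n=3\cdot4^nh_n$. We build stage $n+1$ in three steps.

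1. Take $\beta_n$ copies of $\mathcal A_n$ and $\alpha_n$ copies of $\mathcal B_n$, each as a separate block. Spread them with $P=P_n$ to form $\mathcal B_{n+1}$. This fixes $h_{n+1}$ and $P_{n+1}$.
2. Take an $n$-list $(R_t)$ with $N=4h_{n+1}$ and cells $[4h_nj,\,4h_nj+3h_n)$, $0\le j<q$. Then $\rho_n=1/P_n$. Points of $R_t$ are more than $h_n$ apart. So copies of $\mathcal T_n:=\mathcal B_n$ at the positions $R_t$, padded with spacers, form a block.
3. Take each of these cluster blocks $\alpha_n$ times, together with $\beta_n\sum_t|R_t|$ copies of $\mathcal A_n$ as separate blocks. Spread them with $P=P_{n+1}$ and $H\ge h_{n+1}$ to form $\mathcal A_{n+1}$.

In each new tower, half of the marked levels come from $\mathcal A_n$ and half from $\mathcal B_n$. So each new tower uses exactly half of the width of each old tower, and the construction is consistent. It defines a transformation $T$ of rank at most two, with $\lambda_n=1/(4\beta_n)$. Spacers are added at both ends at every stage, so $x\sim_nT^gx$ for all large $n$. Moreover:

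> **(U)** Among the marked points of any stage-$(n+1)$ fibre, the proportion lying in a given marked stage-$n$ level equals the measure of that level.

To prove ergodicity, let $E$ be invariant. Approximate $E\cap X_0$ by unions $E_n$ of marked stage-$n$ levels. Averaging over the marked points of stage-$(n+1)$ fibres is a contraction of $L^1(X_0)$. It fixes $1_E$, and by (U) it sends $1_{E_n}$ to a constant. Hence $1_E$ is constant on $X_0$. Every fibre meets $X_0$, so $T$ is ergodic.

### Verification of (5)

Fix an admissible system. Let $\mathcal S$ be a stage-$m$ tower. Call a pair in $Y_m^2$ *external* for $\mathcal S$ if its points lie in one fibre of $\mathcal S$ but in distinct blocks. Let $\operatorname{ext}(\mathcal S)$ be the mass of these pairs. Then
$$
e_n=i_n+\operatorname{ext}(\mathcal A_n)+\operatorname{ext}(\mathcal B_n). \tag{6}
$$

Let $n>n_0$, and let $\mathcal S$ be either $\mathcal A_n$ or $\mathcal B_{n+1}$. Both were spread with $P=P_n=1/\rho_n$ and $H\ge h_n$, and both have height at most $h_{n+1}$.

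Let $v(g)$ be the mass of the external pairs of $\mathcal S$ of the form $(x,T^gx)$. The function $v$ is even, and $v(g)\le\rho_nw(g)$ by (S). By (4), $\sum_gv(g)=\operatorname{ext}(\mathcal S)\le1$, and $w(g)\le1$ whenever $v(g)>0$.

If $v(g)>0$, then $3h_n<|g|<h_{n+1}$, and we claim that $g$ is popular. At least two thirds of the points $r$ in each cell satisfy $(r+g)\bmod4h_n\in[0,3h_n)$. Of the $3h_nq\ge12h_{n+1}$ points of the cells, at most $h_{n+1}$ have $r+g\notin[0,4h_nq)$. So $r+g$ lies in a cell for more than one third of the points $r$. That cell differs from the cell of $r$, because $|g|>3h_n$.

With $U$ as in Lemma 4, put $z(u,u,s)=v(s)/\rho_n$, and $z(u,u',s)=0$ for $u\ne u'$. The preceding facts give (a)–(c). By (U), $|U|=\beta_n\mu(Y_{n-1})\ge\beta_n\gamma$. Lemma 4 now gives
$$
\frac\gamma4\operatorname{ext}(\mathcal S)\le\lambda_n\rho_n\sum z\lesssim d_n+d_{n+1}+2^{-n}.
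$$
Use this at index $n$ for $\mathcal A_n$ and at index $n-1$ for $\mathcal B_n$. Together with (6) and Lemma 3, it proves (5).

By Lemma 2, $T$ is not WRE along any weights. Its measure is therefore infinite, since otherwise the ergodic theorem would give (1). Its rank is exactly two, since rank-one transformations are subsequence WRE [B]. This proves Theorem C(1). ∎

## 6. The funny rank-one example

We use the $(C,F)$-construction in the following form [D, §1 and Theorem 1.5]. Let $F_n,C_{n+1}\subset\mathbb Z$ be finite, with $F_0=\{0\}$ and $|C_{n+1}|>1$. Suppose that the sets $F_n+c$, $c\in C_{n+1}$, are disjoint, and that
$$
[-n,n]+F_n+C_{n+1}\subset F_{n+1}.
$$
Then there is a conservative ergodic transformation of funny rank one whose stage-$(n+1)$ tower has shape $F_{n+1}$ and contains the copies of the stage-$n$ tower at the positions $C_{n+1}$. It satisfies the assumptions of §4.1.

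### Construction

Put $F_0=\{0\}$ and $P_0=b_0=1$. Suppose $F_n,P_n,b_n$ are given, and that the elements of $F_n$ are distinct modulo $b_n$.

Take an $n$-list with $N=4^{P_n+1}$ and singleton cells $\{b_nj\}$, $0\le j<q$. Thus $\rho_n=4^{-n}$. Let $L_{n+1}$ be the length of the list, and extend it periodically to $(R_t)_{0\le t<P_{n+1}}$, where $P_{n+1}=8^{n+1}L_{n+1}$.

Choose an integer interval $J\supset F_n+[-n,\,b_nq+n]$, and set
$$
b_{n+1}=|J|P_{n+1},\qquad p_t=|J|t+b_{n+1}4^t,
$$
$$
C_{n+1}=\bigcup_{0\le t<P_{n+1}}(p_t+R_t),\qquad F_{n+1}=\bigcup_{0\le t<P_{n+1}}(p_t+J).
$$
Modulo $b_{n+1}$, the blocks $p_t+J$ are consecutive disjoint intervals. So the blocks are disjoint, and the elements of $F_{n+1}$ are distinct modulo $b_{n+1}$.

The sets $F_n+p_t+r$, $r\in R_t$, lie in block $t$. They are disjoint because $R_t\subset b_n\mathbb Z$. So the $(C,F)$-construction applies. We take $\mathcal T_n$ to be the stage-$n$ tower, and then $\lambda_n$ is the measure of one of its levels.

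### Verification of (5)

Fix an admissible system and $n>n_0$. Write $L,P,b$ for $L_n,P_n,b_n$. In what follows, $J$, $p_t$ and $R_t$ are those used to build $F_n$. Write a position $u=v+p_t\in F_n$, with $v\in J$, as $(v,t)$.

The pairs counted by $e_n$ that lie in a single block are internal, and have mass $i_n$. Among the pairs in distinct blocks $t\ne t'$, call those with $t,t'<P-4^nL$ *regular*. By periodicity, the marked levels in the last $4^nL$ blocks have total measure $2^{-n}$. So (4) gives
$$
e_n\le i_n+2^{1-n}+\operatorname{reg}_n, \tag{7}
$$
where $\operatorname{reg}_n$ is the mass of the regular pairs.

Let $U\subset F_n$ be the set of positions of the levels in $Y_{n-1}$. Then $U=\{(v,t):v\in U'+R_t\}$, where $U'$ is the set of positions of $Y_{n-1}$ at stage $n-1$. For $u=(v,t)$, put $u^\sigma=(v,t+\sigma L)$. By periodicity, $u\in U$ implies $u^\sigma\in U$ whenever $0\le t+\sigma L<P$.

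For each ordered regular pair of positions $u=(v,t)$, $u'=(v',t')$ of levels in $Y_n$, and each $1\le\sigma\le4^n$, define
$$
z(u^\sigma,u'^{\sigma},s)=w(u'-u),\qquad\text{where }s=(u'-u)-(u'^{\sigma}-u^\sigma).
$$
Set $z=0$ elsewhere. Explicitly,
$$
s/b=4^{t'}+4^{t+\sigma L}-4^t-4^{t'+\sigma L}=(1-4^{-\sigma L})\big(4^{t+\sigma L}-4^{t'+\sigma L}\big). \tag{8}
$$
The last expression shows that $(u^\sigma,u'^{\sigma},s)$ determines $\sigma$, and hence $u$ and $u'$. So $z$ is well defined. We check the hypotheses of Lemma 4.

**(a)** Symmetry and the bound by $w$ follow from the definition. By (8), $s/b$ is a nonzero integer of absolute value less than $4^P$. The cells of the $n$-list are the singletons $\{bj\}$, $0\le j<q$, with $q\ge4^{P+1}$. Hence $s$ is popular.

**(b)** Fix the first argument of $z$, and fix $s$. Suppose that $(t,t',\sigma)$ and $(t_1,t_1',\sigma_1)$ both contribute. Then $t+\sigma L=t_1+\sigma_1L$, and (8) gives
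$$
4^{t'}+4^{t_1}+4^{t_1'+\sigma_1L}=4^{t_1'}+4^t+4^{t'+\sigma L}.
$$
A sum of three powers of $4$ has no carries in base $4$, so the same exponents occur on both sides. Since $t\ne t'$, we get $t\in\{t_1,\,t_1'+\sigma_1L\}$. Thus at most two values of $\sigma$ contribute. Each determines $u$, and so contributes at most $1$, by (4).

**(c)** For a fixed first argument, each of the $4^n=1/\rho_n$ values of $\sigma$ contributes at most $1$, again by (4).

Each regular pair is used $4^n$ times, so $\lambda_n\rho_n\sum z=\operatorname{reg}_n$. Lemma 4 gives
$$
\operatorname{reg}_n\lesssim d_n+d_{n+1}+2^{-n}.
$$
Together with (7) and Lemma 3, this proves (5). By Lemma 2, $T$ is not WRE along any weights, and as before its measure must be infinite. This proves Theorem C(2). ∎

## References

[A1] J. Aaronson, *Rational ergodicity and a metric invariant for Markov shifts*, Israel J. Math. 27 (1977).

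[A2] J. Aaronson, *The intrinsic normalising constants of transformations preserving infinite measures*, J. Analyse Math. 49 (1987).

[A3] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Math. Surveys and Monographs 50, AMS, 1997.

[A4] J. Aaronson, *Rational weak mixing in infinite measure spaces*, Ergodic Theory Dynam. Systems 33 (2013).

[AW] J. Aaronson and B. Weiss, *Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations*, arXiv:1604.03218.

[B] F. Bozgan, A. Sanchez, C. E. Silva, D. Stevens and J. Wang, *Subsequence bounded rational ergodicity of rank-one transformations*, Dyn. Syst. 30 (2015); arXiv:1310.5084.

[D] A. I. Danilenko, *Actions of finite rank: weak rational ergodicity and partial rigidity*, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1403.2012. Numbering follows the arXiv version.

[D2] A. I. Danilenko, *Finite ergodic index and asymmetry for infinite measure preserving actions*, Proc. Amer. Math. Soc. 144 (2016), 2521–2532.
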